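\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\FCH}{\mathbf{FCH}}
\newcommand{\FPSPACE}{\mathbf{FPSPACE}}
\newcommand{\red}{\leq^2_{\mathrm{mF}}}
\newcommand{\IVP}{\mathit{IVP}}
\newcommand{\dbox}{\delta_\square}
\newcommand{\dlip}{\delta_{\square\mathrm L}}
\newcommand{\C}{\mathrm C}
\DeclareMathOperator{\dom}{dom}

\title[Smooth differential equations]{Complexity of the Solution Operator for Smooth Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

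\begin{document}

\begin{abstract}
Kawamura and Cook proved that the operator solving Lipschitz continuous ordinary differential equations is complete for polynomial space. For equations of class $\C^k$, $k\geq2$, the complexity has been known only to lie between the counting hierarchy and polynomial space. We determine it: the operator is complete for the counting hierarchy with $O(\log n)$ levels. This holds in every fixed dimension, and already when the first derivative is H\"older continuous.

More generally, if the derivative of the right-hand side varies by $O(2^{-s/\lambda(s)})$ over distances $2^{-s}$, the operator is complete for $O(\lambda(n)\log n)$ levels. When $\lambda$ grows like a power, this class is polynomial space, and we obtain the theorem of Kawamura and Cook for a smaller class of equations. At the other end, infinitely differentiable equations with computable derivative bounds capture exactly the languages whose number of levels is effectively $o(\log n)$. In particular, a polynomial-time computable $\C^\infty$ equation can have a solution that is hard for the counting hierarchy.
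\end{abstract}

\maketitle

\section{Introduction}

\emph{Complexity theory for real functions} \cite{Ko91} measures the resources needed to produce $n$ digits of the answer to a problem in analysis. Kawamura and Cook \cite{KC} extended it to operators, whose inputs are themselves functions. Their principal application is the initial value problem
\begin{equation}\label{eq:ivp}
h(0)=0,\qquad h'(t)=g\bigl(t,h(t)\bigr),\qquad t\in[0,1].
\end{equation}
Building on Ko \cite{Ko83} and Kawamura \cite{Kaw}, they showed that the operator taking a Lipschitz continuous $g$ to $h$ is complete for polynomial space.

Less is understood when $g$ is smoother. Kawamura, Ota, R\"osnick and Ziegler \cite{KORZ} showed that one continuous derivative does not remove polynomial-space hardness. For two or more derivatives, their bounds have the form
\begin{quote}
$h$ is computable in polynomial space, and\\
$h$ can be hard for the counting hierarchy $\CH$.
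\end{quote}
They left open whether $h$ can be $\PSPACE$-hard in this case. For infinitely differentiable $g$ they obtained no lower bound,\footnote{The review of earlier work in \cite{BN} attributes to \cite{KORZ} a $\PSPACE$-completeness result for $\C^\infty$ vector fields. The theorem in \cite{KORZ} concerns functions that are infinitely differentiable in $t$ but only once in $y$; see Theorem~\ref{thm:KORZ}.} and we know of none beyond the $\#\mathsf P$-hardness inherited from integration \cite[Theorem~5.33]{Ko91}.

We close the gap by giving matching bounds. After recalling the framework (Section~\ref{sec:framework}), we define the classes that lie between $\CH$ and $\PSPACE$ when the number of nested counting quantifiers may grow with the input (Section~\ref{sec:counting}). We then show (Section~\ref{sec:ode}) that the regularity of $g(t,y)$ in $y$ determines this number, up to a constant factor:
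\begin{center}
\begin{tabular}{ll}
regularity of $g$ & number of quantifiers\\ \hline
$\partial_yg$ varies by $O(2^{-s/\lambda(s)})$ over distances $2^{-s}$ & $\lambda(n)\log n$\\
$\partial_yg$ H\"older continuous, or $g\in\C^k$ with $2\leq k<\infty$ & $\log n$\\
$g\in\C^\infty$ with computable derivative bounds & effectively $o(\log n)$
\end{tabular}
\end{center}
The first two rows are completeness results for the operator, under the many-one reduction of \cite{KC} (Theorem~\ref{thm:main}). The third characterizes the languages that reduce to a solution (Theorem~\ref{thm:smooth}). It follows that a polynomial-time computable $\C^2$ equation can have a $\PSPACE$-hard solution if and only if $O(\log n)$ counting quantifiers suffice for all of $\PSPACE$. We do not separate these two classes; it is not even known whether $\CH\neq\PSPACE$.

The upper bounds come from an iteration of Newton type that refines the whole trajectory at once. Its ingredients are classical. Newton's method for differential equations is known as quasilinearization \cite{BK}, and has been used for power series \cite{BrK} and for parallel computation across time \cite{BZ}. Kacewicz \cite{Kac} reduced initial value problems recursively to integration in the randomized and quantum settings. We evaluate each step by the series of Chen and Fliess \cite{Chen,Fliess}. What we show is that a step of any order costs only a constant number of counting quantifiers, and that the resulting bound is exact.

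The lower bounds develop the method of \cite{Kaw,KORZ}, which stores counters in widely spaced digits of $h(t)$. Although \cite{KORZ} states only $\CH$-hardness, its construction handles logarithmically many quantifiers, so the non-uniform $\C^k$ lower bound is implicit there. We give a self-contained construction with adjustable spacing, which covers all three rows and returns a whole output string in one query.

\subsection*{Notation and terminology}
We write $\lg n$ for the least integer $j\geq1$ with $2^j\geq n$, and $[\Phi]$ for the truth value, $0$ or $1$, of a statement $\Phi$. A \emph{gauge} is a non-decreasing function $\lambda\colon\N\to\{1,2,\dots\}$ computable in polynomial time with argument and value in unary.

The dimension $\ell\geq1$ is fixed, $Y=[-1,1]^\ell$, and vectors carry the maximum norm. For a multi-index $\beta\in\N^\ell$ we use the usual symbols $|\beta|$, $\beta!$, $y^\beta$ and $\partial_y^\beta$.

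\section{Operators and their complexity}\label{sec:framework}

\subsection{Second-order complexity}
The definitions in this subsection are from \cite{KC}. A string function $\varphi$ is \emph{regular} if $|u|\leq|v|$ implies $|\varphi(u)|\leq|\varphi(v)|$. Its size is given by $|\varphi|(|u|)=|\varphi(u)|$. A \emph{second-order polynomial} $P(|\varphi|)(n)$ is built from $n$ and positive integers by addition, multiplication and application of $|\varphi|$. An oracle machine runs in \emph{polynomial time} (or space) if, on oracle $\varphi$ and input $x$, its time (or space) is at most $P(|\varphi|)(|x|)$ for some $P$. The value of such a bound is itself computable in polynomial time. As in \cite{KC}, we disregard the padding needed to make functions regular.

A problem $A$ assigns to each regular $\varphi\in\dom A$ a nonempty set $A[\varphi]$ of acceptable regular functions. The problems solvable in polynomial time and space form the classes $\FP$ and $\FPSPACE$. We write $A\red B$ if there are functions $\mathsf r,\mathsf s,\mathsf t\in\FP$ such that, for every $\varphi\in\dom A$, we have $\mathsf s(\varphi)\in\dom B$, and for every $\psi\in B[\mathsf s(\varphi)]$ the function
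\[
x\mapsto\mathsf r(\varphi)\bigl(x,\psi(\mathsf t(\varphi)(x))\bigr)
\]
belongs to $A[\varphi]$.

A \emph{$\dbox$-name} of a continuous function on a box consists of two things. One is a non-decreasing modulus of continuity $\mu$, in unary: arguments within $2^{-\mu(n)}$ of each other have values within $2^{-n}$. The other is a function that, given $0^n$ and a dyadic point, returns the value there with error less than $2^{-n}$. A real function is polynomial-time computable exactly when it has such a name computable in polynomial time \cite[Lemma~4.7]{KC}. For representations $\gamma$ and $\delta$, an operator is $(\gamma,\delta)$-complete for a class if the problem of turning $\gamma$-names of arguments into $\delta$-names of values is complete for it.

\subsection{Known results}
Let $g\colon[0,1]\times Y\to\R^\ell$ be continuous, and Lipschitz continuous in $y$. If \eqref{eq:ivp} has a solution $h\colon[0,1]\to Y$, it is unique, and we denote it by $\IVP(g)$. A \emph{$\dlip$-name} of $g$ is a $\dbox$-name together with a Lipschitz constant in unary.

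\begin{theorem}[{\cite[Theorem~4.10]{KC}}]\label{thm:KC}
For $\ell=1$, the operator $\IVP$ is $(\dlip,\dbox)$-$\FPSPACE$-$\red$-complete.
\end{theorem}

A language \emph{reduces to} $h$ if some polynomial-time machine decides it by asking for approximations of $h$ at dyadic points, whichever valid approximations it receives. The function $h$ is \emph{hard} for a class if every language in the class reduces to it. The reductions we construct ask a single question, so our results also hold for the more restrictive reduction in \cite{KORZ}. We say that $g$ is of class $\C^{(\infty,k)}$ if $\partial_t^a\partial_y^bg$ exists and is continuous for all $a$ and all $b\leq k$.

\begin{theorem}[{\cite[Theorems 1 and 2]{KORZ}}]\label{thm:KORZ}
Let $\ell=1$. There is a polynomial-time computable $g$ of class $\C^{(\infty,1)}$ such that $\IVP(g)$ is $\PSPACE$-hard. For each $k$, there is a polynomial-time computable $g$ of class $\C^{(\infty,k)}$ such that $\IVP(g)$ is $\CH$-hard.
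\end{theorem}

\section{Counting with many levels}\label{sec:counting}

Section~\ref{sec:schemes} defines the classes by formulas, which is the convenient form for hardness proofs. Section~\ref{sec:recursion} gives a recursive model in which algorithms are easier to write.

\subsection{Counting schemes}\label{sec:schemes}
We use Wagner's counting quantifiers \cite{Wag}. Allowing their number to grow follows the threshold machines of Parberry and Schnitger \cite{PS}.

\begin{definition}\label{def:scheme}
Let $d\colon\N\to\{1,2,\dots\}$ be computable in polynomial time in unary. A \emph{scheme of depth $d$} consists of an integer $c\geq1$, a second-order polynomial $P$, and a polynomial-time oracle machine that computes thresholds. For an oracle $\varphi$ and an input $x$, put
\[
N=|x|+2+P(|\varphi|)(|x|),\qquad D=c\cdot d(N).
\]
A \emph{node of level $i$}, where $0\leq i\leq D$, is a tuple $\zeta=(j,z_1,\dots,z_{D-i})$ with $0\leq j<N$ and $z_1,\dots,z_{D-i}\in\{0,1\}^N$. The machine computes $\theta(\zeta)\in\N$ from $\varphi$, $x$ and $\zeta$. The \emph{value} of $\zeta$ is
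\[
v(\zeta)=\Bigl[\,\textstyle\sum_{z\in\{0,1\}^N}v(\zeta,z)\geq\theta(\zeta)\Bigr],
\]
where the sum is taken to be $0$ at level $0$. The \emph{output} is the string $v(0)v(1)\dots v(N-1)$ with its final block $10\dots0$ removed.

The class $\FCH[d]$ consists of the problems $A$ for which some scheme of depth $d$ produces, on every oracle $\varphi\in\dom A$, a function in $A[\varphi]$. The languages decided by schemes of depth $d$ without an oracle form the class $\CH[d]$.
\end{definition}

Thus each output bit is defined by $O(d(N))$ nested counting quantifiers, and $\CH[1]=\CH$. The thresholds $1$ and $2^N$ express $\exists$ and $\forall$. The thresholds $0$ and $2^N+1$ make a node true and false, respectively, whatever lies below it, so unused levels do no harm. A quantifier over fewer than $N$ bits is expressed by ignoring the surplus bits and multiplying the threshold by the corresponding power of two.

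\begin{lemma}\label{lem:pspace}
We have $\FCH[d]\subseteq\FPSPACE$, with equality if $d(N)\geq N^\varepsilon$ for some $\varepsilon>0$ and all $N$.
\end{lemma}

\begin{proof}
Depth-first evaluation of a scheme takes polynomial space. For the converse we use the completeness of relativized quantified Boolean formulas \cite[Lemma~3.8]{KC}. It says that a predicate computable in polynomial space from $\varphi$ is the truth value of a quantified Boolean formula, constructible in polynomial time, that involves a predicate computable in polynomial time from $\varphi$. Apply this to the bits of the padded output, and take $P$ so large that $N$ exceeds the output length and $d(N)$ exceeds the number of quantifiers.
\end{proof}

\subsection{Recursion with sums}\label{sec:recursion}

\begin{definition}
A \emph{summing recursion} is given by a deterministic oracle machine $M$, a word length $W$ that is a second-order polynomial in $|\varphi|$ and $|x|$, and a \emph{height} $H$ computable in unary in polynomial time from $\varphi$ and $x$. It defines functions
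\[
F_0,\dots,F_H\colon\{0,1\}^W\to\{0,\dots,2^W-1\},
\]
where $F_i(z)$ is the result of $M$ on oracle $\varphi$ and input $(x,i,z)$. If $i\geq1$, the machine may adaptively name strings $w$ with $|w|\leq W$ and receive the sums
\[
\textstyle\sum_{w'\in\{0,1\}^{W-|w|}}F_{i-1}(ww').
\]
It must halt within a second-order polynomial in $|\varphi|$ and $|x|$, whatever answers it receives. The \emph{output} is the string encoded by $F_H(0^W)$.
\end{definition}

A request with $|w|=W$ simply asks for one value of $F_{i-1}$.

\begin{lemma}\label{lem:normal}
For every summing recursion there is a second-order polynomial $P_0$ with the following property. If $P\geq P_0$, and if $c$ and $d$ are such that $D\geq3H+1$ for all $\varphi$ and $x$, then some scheme with parameters $c$, $P$, $d$ has the same output as the recursion.
\end{lemma}

\begin{proof}
Adding dummy requests, we may assume that for $i\geq1$ the machine makes exactly $T$ requests, where $T$ is a second-order polynomial. The true answers are less than $2^{2W}$. We claim that $F_i(z)=v$ if and only if
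\begin{equation}\label{eq:normal}
\exists\,a_1,\dots,a_T<2^{2W}\quad\forall\,(r,b)\in\{1,\dots,T\}\times\{0,1\}\quad\Phi,
\end{equation}
with $\Phi$ defined as follows. Run $M$ on $(x,i,z)$ with the answers $a_1,\dots,a_T$. If the result is not $v$, then $\Phi$ is false. Otherwise let $w$ be the $r$th request, and let $\Phi$ be
\begin{align*}
\#\{(w',v',e):F_{i-1}(ww')=v'\text{ and }e<v'\}&\geq a_r&&\text{if }b=0,\\
\#\{(w',v',e):F_{i-1}(ww')=v'\text{ and }e\geq v'\}&\geq2^{2W-|w|}-a_r&&\text{if }b=1,
\end{align*}
where $w'\in\{0,1\}^{W-|w|}$ and $v',e\in\{0,\dots,2^W-1\}$. The first count is the requested sum, and the two counts add up to $2^{2W-|w|}$. So both inequalities hold exactly when $a_r$ answers the $r$th request correctly. By induction on $r$, all the inequalities hold exactly when the run is the true one. This proves the claim.

Formula \eqref{eq:normal} uses three quantifiers to reduce a statement $F_i(z)=v$ to statements of the same form about $F_{i-1}$. All thresholds and side conditions are computable in polynomial time from the variables quantified so far. A failed side condition is expressed by the threshold $2^N+1$, and a negative threshold is replaced by $0$. Statements about $F_0$ are decidable in polynomial time.

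Finally, the $j$th bit of the padded output is $1$ if and only if there is a $v$ that encodes an output with this bit equal to $1$ and satisfies $F_H(0^W)=v$. This makes $3H+1$ quantifiers. Choose $P_0$ to bound the lengths of the output and of all quantified tuples.
\end{proof}

\begin{corollary}\label{cor:closure}
Let $d$ be a gauge.
\begin{enumerate}
\item A problem solved by a summing recursion of height $O(d(Q(|\varphi|)(|x|)))$, for a second-order polynomial $Q$, is in $\FCH[d]$.
\item $\FCH[d]$ is closed under $\red$, and $\CH[d]$ under polynomial-time Turing reductions.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $P=P_0+Q$ in Lemma~\ref{lem:normal}. For (2), observe that a scheme is a summing recursion of height $D+1$: the function $F_i$ gives the values of the nodes of level $i$, and the top level collects the output bits. The oracle $\mathsf s(\varphi)$ can be simulated in polynomial time, and the rest of the reduction runs at one further level. If there are several queries, use the depth for the longest possible one and hand results up through unused levels. Now apply (1).
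\end{proof}

\section{Application to differential equations}\label{sec:ode}

\subsection{Representation of smooth functions}

\begin{definition}\label{def:bound}
Let $k\geq1$, let $\lambda$ be a gauge, and let $g\colon[0,1]\times Y\to\R^\ell$ be continuous. A positive integer $L$ is a \emph{$(k,\lambda)$-bound} for $g$ if, for every $t$, the function $g(t,\cdot)$ is of class $\C^k$ and
\begin{align*}
|\partial_y^\beta g(t,y)|&\leq L&&\text{for }|\beta|\leq k,\\
|\partial_y^\beta g(t,y)-\partial_y^\beta g(t,y')|&\leq L\,2^{-s/\lambda(s)}&&\text{for }|\beta|=k,\ s\in\{1,2,\dots\},\ |y-y'|\leq2^{-s}.
\end{align*}
A \emph{$\delta_{k,\lambda}$-name} of $g$ is a $\dbox$-name together with a $(k,\lambda)$-bound in unary.
\end{definition}

A constant gauge $\lambda$ describes H\"older continuity of the $k$th derivatives with exponent $1/\lambda$. In particular, every $\C^{k+1}$ function has a $(k,1)$-bound. Nothing beyond continuity is assumed in $t$, and a name does not supply values of derivatives. For $\ell=1$, every $\delta_{k,\lambda}$-name is a $\dlip$-name, so we are considering restrictions of the problem in Theorem~\ref{thm:KC}.

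\subsection{Complexity of the solution operator}

\begin{theorem}\label{thm:main}
Let $\ell\geq1$, and let $\lambda$ be a gauge.
\begin{enumerate}
\item $\IVP$ is $(\delta_{1,\lambda},\dbox)$-$\FCH[\lambda\cdot\lg]$-$\red$-complete.
\item For each $k\geq2$, $\IVP$ is $(\delta_{k,\lambda},\dbox)$-$\FCH[\lg]$-$\red$-complete.
\end{enumerate}
Hardness holds even for scalar equations, of class $\C^{(\infty,1)}$ in (1) and $\C^{(\infty,k+1)}$ in (2).
\end{theorem}

Take $\lambda(s)=\lceil(s+1)^{1/j}\rceil$ in (1), for any integer $j\geq1$. By Lemma~\ref{lem:pspace} the operator is then $\FPSPACE$-complete. This strengthens the hardness in Theorem~\ref{thm:KC} to functions whose derivative varies by about $2^{-s^{1-1/j}}$ over distances $2^{-s}$. If the exponent $s^{1-1/j}$ is raised to any positive multiple of $s$, the class becomes $\FCH[\lg]$. After that, neither finitely many further derivatives nor the dimension changes the complexity.

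The non-uniform consequences are as follows.

\begin{corollary}\label{cor:nonuniform}
Let $A$ be a language, $\lambda$ a gauge, and $k\geq2$.
\begin{enumerate}
\item $A$ reduces to $\IVP(g)$ for some polynomial-time computable $g$ with a $(1,\lambda)$-bound if and only if $A\in\CH[\lambda\cdot\lg]$.
\item $A$ reduces to $\IVP(g)$ for some polynomial-time computable $g$ of class $\C^k$ if and only if $A\in\CH[\lg]$.
\item Some polynomial-time computable $g$ of class $\C^k$ has a $\PSPACE$-hard solution if and only if $\CH[\lg]=\PSPACE$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g$ is polynomial-time computable, a scheme for $\IVP$ can simulate its name and needs no oracle. So the ``only if'' parts of (1) and (2) follow from Theorem~\ref{thm:main}(1), with the gauge $1$ in the second case, and from Corollary~\ref{cor:closure}. For the ``if'' parts, apply the hardness in Theorem~\ref{thm:main} to a scheme for $A$ and a constant oracle $\varphi$. The name $\mathsf s(\varphi)$ is then computable in polynomial time. Part (3) is (2) applied to a $\PSPACE$-complete language.
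\end{proof}

We call $g$ \emph{effectively smooth} if it is of class $\C^\infty$ and there is a computable function that maps $k$ to a bound on all its partial derivatives of order at most $k$.

\begin{theorem}\label{thm:smooth}
A language reduces to $\IVP(g)$ for some polynomial-time computable and effectively smooth $g$ if and only if it belongs to $\CH[\lceil\lg/\lambda\rceil]$ for some unbounded gauge $\lambda$. Moreover, there is such a function $g$, with $\ell=1$, for which $\IVP(g)$ is $\CH$-hard.
\end{theorem}

We prove the two halves of Theorem~\ref{thm:main} in Sections \ref{sec:upper} and \ref{sec:lower}. The lemmas are stated so that they also yield Theorem~\ref{thm:smooth}, in Section~\ref{sec:smooth}.

\subsection{Computability}\label{sec:upper}
Given a rough approximation of the trajectory, we replace $g$ near it by a polynomial in $y$. We then solve the polynomial equation by a series that can be evaluated as one large sum.

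For a polynomial $f$ in $y_1,\dots,y_\ell$, let $\|f\|$ be the sum of the absolute values of its coefficients. Then $|f|\leq\|f\|$ on $Y$, and $\sum_r\|\partial_rf\|\leq(\deg f)\|f\|$. A \emph{field} is a tuple $X=(X^1,\dots,X^\ell)$ of polynomials. We put $\|X\|=\max_r\|X^r\|$ and $Xf=\sum_rX^r\partial_rf$, and we apply $X$ to tuples componentwise.

Throughout this subsection, $L$ is a $(k,\lambda)$-bound for $g$, the function $\mu$ is the modulus in the name of $g$, and
\[
B=3\cdot9^\ell L,\qquad s^+=ks+\lceil s/\lambda(s)\rceil\leq(k+1)s.
\]
The first lemma obtains derivatives from difference quotients, as in \cite{KF}.

\begin{lemma}\label{lem:model}
From a $\dbox$-name of $g$, the numbers $k$, $L$ and $s\geq1$ in unary, and a dyadic point $(t,y_0)\in[0,1]\times Y$, one can compute in polynomial time a field $X$ with rational coefficients and degree at most $k$ such that $\|X\|\leq B$ and
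\[
|g(t',y)-X(y)|\leq B\,2^{-s^+}
\]
for all $(t',y)\in[0,1]\times Y$ with $|t'-t|\leq2^{-\mu(s^+)}$ and $|y-y_0|\leq2^{-s}$.
\end{lemma}

\begin{proof}
Let $\xi=2^{-(k+1)s-k}$, so that $k\xi\leq2^{-(k+1)s}$. For $|\beta|\leq k$, form the difference quotient of order $\beta$ of $g(t,\cdot)$ at $y_0$, with step $\pm\xi$ in each coordinate. Choose the signs so that all evaluation points lie in $Y$.

This quotient is an average of $\partial_y^\beta g(t,\cdot)$ over points within $k\xi$ of $y_0$. Hence its norm is at most $L$. Its distance from $\partial_y^\beta g(t,y_0)$ is at most $\ell L2^{-(k+1)s}$ if $|\beta|<k$, and at most $L2^{-s/\lambda(s)}$ if $|\beta|=k$. It is a linear combination of at most $(k+1)^\ell$ values of $g$, and the absolute values of the coefficients sum to at most $(2/\xi)^k$. So we can compute a dyadic vector $c_\beta$ within $2^{-(k+1)s}$ of it in polynomial time. Put
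\[
X(y)=\sum_{|\beta|\leq k}c_\beta\frac{(y-y_0)^\beta}{\beta!}.
\]
Since $|c_\beta|\leq2L$, we have $\|X\|\leq2L\sum_\beta2^{|\beta|}/\beta!\leq2\e^{2\ell}L\leq B$.

Let $\varepsilon=2^{-ks-s/\lambda(s)}$, so that $2^{-(k+1)s}\leq\varepsilon\leq2\cdot2^{-s^+}$. For $|y-y_0|\leq2^{-s}$ and each $\beta$, the estimates above give
\[
|c_\beta-\partial_y^\beta g(t,y_0)|\cdot|(y-y_0)^\beta|\leq(\ell+1)L\varepsilon.
\]
Thus $X(y)$ is within $(\ell+1)\e^\ell L\varepsilon$ of the Taylor polynomial of degree $k$. By the Lagrange form of the remainder, that polynomial is within $\e^\ell L\varepsilon$ of $g(t,y)$. Passing from $t$ to $t'$ adds at most $2^{-s^+}$. The total is at most $(2(\ell+2)\e^\ell L+1)2^{-s^+}\leq B2^{-s^+}$.
\end{proof}

The next lemma is an error estimate for the Chen--Fliess series. We write $\Delta_j(t)$ for the set of $(t_1,\dots,t_j)$ with $t\geq t_1\geq\dots\geq t_j\geq a$, and $\mathrm{id}$ for the tuple $(y_1,\dots,y_\ell)$.

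\begin{lemma}\label{lem:series}
Let $h\colon[a,a+\tau]\to Y$ be of class $\C^1$, where $Bk\tau\leq1/2$. Let $t\mapsto X_t$ be a step function whose values are fields of degree at most $k$ and norm at most $B$. Suppose that $|h'(t)-X_t(h(t))|\leq\varepsilon$ for almost all $t$, and that $b\in Y$ satisfies $|b-h(a)|\leq\eta$. For $J\geq1$ put
\begin{equation}\label{eq:series}
S(t)=b+\sum_{j=1}^{J-1}\int_{\Delta_j(t)}(X_{t_j}\cdots X_{t_1}\mathrm{id})(b)\,\mathrm dt_1\cdots\mathrm dt_j.
\end{equation}
Then $|S(t)-h(t)|\leq2k\tau\varepsilon+4k\eta+2^{-J}$ for all $t\in[a,a+\tau]$.
\end{lemma}

\begin{proof}
Let $f_0$ be a coordinate function, and let $f_{j+1}=X_{t_{j+1}}f_j$. Then $\deg f_j\leq1+j(k-1)\leq k(j+1)$, and induction gives
\begin{equation}\label{eq:norms}
\|f_j\|\leq(Bk)^jj!,\qquad\textstyle\sum_r\|\partial_rf_j\|\leq k(Bk)^j(j+1)!.
\end{equation}
Write $\omega(t)=h'(t)-X_t(h(t))$ and $t_0=t$. By the chain rule,
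\[
f_j(h(t_j))=f_j(h(a))+\int_a^{t_j}\Bigl(f_{j+1}(h(t_{j+1}))+\nabla f_j(h(t_{j+1}))\cdot\omega(t_{j+1})\Bigr)\,\mathrm dt_{j+1}.
\]
Let $A_j=\int_{\Delta_j(t)}f_j(h(t_j))$, with $A_0=f_0(h(t))$. The volume of $\Delta_j(t)$ is at most $\tau^j/j!$. Integrating the last identity over $\Delta_j(t)$ and using \eqref{eq:norms}, we obtain
\[
\Bigl|A_j-A_{j+1}-\int_{\Delta_j(t)}f_j(b)\Bigr|\leq k\tau\varepsilon\,2^{-j}+k\eta\,(j+1)2^{-j}.
\]
Here the first term accounts for $\omega$, and the second for replacing $h(a)$ by $b$. Sum over $j<J$, and note that $|A_J|\leq(Bk\tau)^J\leq2^{-J}$.
\end{proof}

\begin{lemma}\label{lem:algorithm}
Fix $\ell$ and $\lambda$. There is a summing recursion with the following behaviour. Its oracle is a $\dbox$-name of $g\in\dom\IVP$. Its input consists of $k$, a $(k,\lambda)$-bound $L$ and a precision $n$, all in unary, and a dyadic $u\in[0,1]$. It outputs $\IVP(g)(u)$ with error less than $2^{-n}$. Its height is $2I+1$, where $I$ is the least integer such that
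\[
\bigl(k+1/\lambda(n_0)\bigr)^I\geq n_0,\qquad n_0=n+16Bk\lg(16k).
\]
\end{lemma}

\begin{proof}
Let $h=\IVP(g)$. Let $\tau$ be the largest power of two with $\tau\leq1/(8Bk)$, and put
\[
p=\mu((k+1)n_0)+2n_0,\qquad J=n_0+3.
\]
Since $2^{n_0}\geq16Bk$, we have $2^{-p}\leq\tau$ and $L2^{-p}\leq2^{-n_0}/8$. Multiples of $2^{-p}$ are called \emph{grid points}, and the intervals between consecutive grid points are \emph{cells}.

\emph{One interval.} Suppose that we are given an interval $[a,a+\tau]\subseteq[0,1]$ with $a$ a multiple of $\tau$, a target $1\leq n'\leq n_0$, and a dyadic $b\in Y$ with
\[
|b-h(a)|\leq\eta:=2^{-n'}/(16k).
\]
Put $s_0=1$ and $s_{i+1}=\min\{n',s_i^+\}$. Then $s_i\geq\min\{n',(k+1/\lambda(n_0))^i\}$ by induction, so $s_I=n'$. For the grid points $t\in[a,a+\tau]$ we define dyadic vectors $\tilde h_i(t)\in Y$ such that
\begin{equation}\label{eq:invariant}
|\tilde h_i(t)-h(t')|\leq2^{-s_i}\qquad\text{for all }t'\in[t,t+2^{-p}]\cap[a,a+\tau].
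\end{equation}
We start with $\tilde h_0(t)=b$, which works because $\eta+L\tau\leq1/2$.

Suppose that $\tilde h_i$ is defined. On the cell with left endpoint $t$, let $X_{t'}$ be the field that Lemma~\ref{lem:model} produces from $(t,\tilde h_i(t))$ and $s=s_i$. By \eqref{eq:invariant} and $p\geq\mu(s_i^+)$, Lemma~\ref{lem:series} applies with $\varepsilon=B2^{-s_i^+}$. We compute \eqref{eq:series} with error at most $2^{-J}$, as described below, and project the result coordinatewise into $Y$. This is $\tilde h_{i+1}(t)$. Projection does not increase the distance to points of $Y$, so for $t'$ as in \eqref{eq:invariant},
\begin{align*}
|\tilde h_{i+1}(t)-h(t')|&\leq2k\tau B\,2^{-s_i^+}+4k\eta+2^{-J}+2^{-J}+L2^{-p}\\
&\leq\bigl(\tfrac14+\tfrac14+\tfrac18+\tfrac18+\tfrac18\bigr)2^{-s_{i+1}}.
\end{align*}
This proves \eqref{eq:invariant} for $i+1$.

\emph{Two levels per step.} Split the $j$th integral in \eqref{eq:series} according to the cells that contain $t_1,\dots,t_j$. The integrand is constant on each piece. A piece corresponds to a non-increasing sequence of $j$ cells in $[a,t]$, and its volume is $2^{-pj}/\prod_\nu m_\nu!$, where the $m_\nu$ are the multiplicities of the cells in the sequence.

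Hence each coordinate of $S(t)$ is a sum of rational numbers indexed by the strings of length $pJ+J$, where strings that encode no sequence contribute $0$ and the empty sequence contributes $b$. By \eqref{eq:norms}, each summand has absolute value at most $1$. It is computable exactly in polynomial time from fewer than $J$ values of $\tilde h_i$. Indeed, it requires fewer than $J$ applications of fields to polynomials of degree at most $kJ$. Such polynomials have at most $(kJ+1)^\ell$ coefficients, whose common denominator divides the product of those of the fields.

Round each summand to a multiple of $2^{-pJ-2J}$, which changes the sum by at most $2^{-J}$. After adding $1$ and scaling, the summands are natural numbers of polynomial length. We let $F_{2i}$ give the values of $\tilde h_i$, and let $F_{2i+1}$ give the summands for $\tilde h_{i+1}$. The data $(a,n',b,t)$ and the coordinate are part of the argument, and the index of the summand comes last. The rounding keeps the lengths of all values below one polynomial bound, independent of $i$.

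\emph{The whole of $[0,1]$.} The top level $F_{2I+1}$ visits the intervals $[\iota\tau,(\iota+1)\tau]$ in order, for $0\leq\iota<1/\tau<16Bk$. On the $\iota$th interval it uses the target $n_\iota=n_0-\iota\lg(16k)>n$. On the first interval it takes $b=0$. On each later one it takes as $b$ the value of $\tilde h_I$ at the right endpoint of the preceding interval. This is accurate enough because $2^{-n_\iota}\leq2^{-n_{\iota+1}}/(16k)$. On reaching an interval that contains $u$, it outputs $\tilde h_I(t)$ for the last grid point $t\leq u$.

The top level thus makes polynomially many requests to $F_{2I}$. A clock enforces the time bound on invalid arguments and answers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, computability]
The function $n\mapsto n+\lg L$ is a modulus of continuity of $h$. For the values of $h$, read $L$ from the name and apply Lemma~\ref{lem:algorithm}. Here $k$ is fixed, so $n_0=O(n+L)$ is bounded by a second-order polynomial. If $k\geq2$, then $I\leq\lg n_0$. If $k=1$, then $I\leq\lambda(n_0)\lg n_0$, because $(1+1/m)^m\geq2$ for $m\geq1$. Corollary~\ref{cor:closure}(1) completes the proof.
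\end{proof}

\subsection{Hardness}\label{sec:lower}
We may take $\ell=1$, since further coordinates can be given the right-hand side $0$. As in \cite{Kaw,KC}, each binary string $x$ receives its own interval of time,
\[
E_x=[l_x,\,l_x+2^{-2|x|-1}],\qquad l_x=1-2^{-|x|}+\bar x\,2^{-2|x|-1},
\]
where $\bar x$ is $x$ read as a binary number. These intervals tile $[0,1)$.

Let $\sigma(t)=\kappa(t)/(\kappa(t)+\kappa(1-t))$, where $\kappa(t)=\e^{-1/t}$ for $t>0$ and $\kappa(t)=0$ otherwise. This is a non-decreasing $\C^\infty$ function, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Both $\sigma$ and $\sigma'$ are polynomial-time computable, and a bound on $|\sigma^{(j)}|$ is computable from $j$ (compare \cite[Lemma~3.6]{Ko91}).

\begin{lemma}\label{lem:embed}
Consider a scheme, with $N$ and $D$ as in Definition~\ref{def:scheme}. Let $\rho=\rho(N)\geq1$ be a rational number, computable in time polynomial in $N$, such that $\rho^D$ is bounded by a polynomial in $N$. Then a function in $\FP$ maps each $\varphi$ to a $\dbox$-name of a function $g\in\dom\IVP$ with the following properties.
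\begin{enumerate}
\item The output of the scheme on $\varphi$ and $x$ is computable in polynomial time from $\varphi$, $x$ and one approximation of $\IVP(g)$ at the midpoint of $E_x$.
\item The function $g$ is of class $\C^\infty$ on $[0,1)\times[-1,1]$, and $g(1,y)=0$.
\item For each $x$ there is an integer $q\geq N$, and for each $t\in E_x$ an integer $m\geq0$, such that
\begin{equation}\label{eq:derivatives}
|\partial_t^a\partial_y^bg(t,y)|\leq C_{a,b}\,2^{aq-2q^2+(b-\rho)m}\qquad\text{for all }a,b\in\N,\ y\in[-1,1].
\end{equation}
The constants $C_{a,b}$ are computable from $a$ and $b$ alone. The number $q$ and an upper bound on $m$ are computable from $\varphi$ and $x$.
\item If $b\leq\rho$ for all but finitely many $x$, then $g$ is of class $\C^{(\infty,b)}$ on $[0,1]\times[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\varphi$ and $x$. We first evaluate the scheme by a program that erases its intermediate results, in the manner of reversible computation \cite{Ben} and of \cite{Kaw,KORZ}.

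\emph{A register program.} There are integer registers $R_0,\dots,R_D$, initially $0$, and we put $R_{-1}=0$. The \emph{instruction} $(i,\theta,\gamma)$ adds $\gamma\cdot[R_{i-1}\geq\theta]$ to $R_i$. For a node $\zeta$ of level $i$, the program $\Pi(\zeta,\gamma)$ consists of
\begin{itemize}
\item the programs $\Pi((\zeta,z),1)$ for all $z\in\{0,1\}^N$ in order,
\item the instruction $(i,\theta(\zeta),\gamma)$, and
\item the programs $\Pi((\zeta,z),-1)$ for all $z\in\{0,1\}^N$ in order.
\end{itemize}
The first and third parts are empty when $i=0$.

Suppose that $\Pi(\zeta,\gamma)$ starts with $R_0=\dots=R_{i-1}=0$. By induction on $i$, the first part raises $R_{i-1}$ to $\sum_zv(\zeta,z)$, the middle instruction adds $\gamma v(\zeta)$ to $R_i$, and the third part lowers $R_{i-1}$ to $0$. Apart from $R_i$, every register ends as it began.

The program for $x$ has two halves. The first runs $\Pi((j),2^j)$ for $j=0,\dots,N-1$, and the second runs $\Pi((j),-2^j)$ for the same $j$. The same induction shows the following.
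\begin{itemize}
\item All registers stay in $[0,2^N]$.
\item Whenever an instruction $(i,\theta,\gamma)$ is executed, $R_j=0$ for all $j<i-1$.
\item After the first half, $R_D=\sum_j2^jv(j)$ and the other registers are $0$. After the second half, all registers are $0$.
\end{itemize}
The length of $\Pi(\zeta,\gamma)$ at level $i$ satisfies $\Lambda_0=1$ and $\Lambda_i=2^{N+1}\Lambda_{i-1}+1\leq2^{(N+2)i}$. We can therefore pad each half to exactly $2^{(N+2)(D+1)}$ instructions, using the idle instruction $(0,1,0)$. The instruction at a given position is found in polynomial time by descending through the $D$ levels of the definition.

\emph{The equation.} Divide $E_x$ into slots of length $2^{-q}$, one for each instruction, where
\[
q=2|x|+2+(N+2)(D+1).
\]
The register $R_i$ will be stored at the binary position $m_i$, where
\[
m_{-1}=0,\qquad m_i=\lceil\rho\,m_{i-1}\rceil+3q^2.
\]
We have $m_D\leq(D+1)(3q^2+1)\rho^D$, which is polynomial in $N$. On the slot $[t_0,t_0+2^{-q}]$ with the instruction $(i,\theta,\gamma)$, define
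\begin{equation}\label{eq:g}
g(t,y)=\gamma\,2^{q-m_i}\,\sigma'\bigl(2^q(t-t_0)\bigr)\,\chi(y),\qquad
\chi(y)=\begin{cases}\sigma(2^{m_{i-1}+1}y-2\theta+1)&\text{if }i\geq1,\\ [\theta=0]&\text{if }i=0.\end{cases}
\end{equation}
Put $g(1,y)=0$. All derivatives of $\sigma'$ vanish at $0$ and $1$, so (2) holds.

Let $C_{a,b}$ be a computable upper bound on $2^b\sup|\sigma^{(a+1)}|\sup|\sigma^{(b)}|$. Differentiating \eqref{eq:g} and using $|\gamma|\leq2^N$, we get
\[
|\partial_t^a\partial_y^bg|\leq C_{a,b}\,2^{N+q+aq+bm_{i-1}-m_i}.
\]
Since $N+q\leq q^2$ and $m_i\geq\rho m_{i-1}+3q^2$, this gives (3) with $m=m_{i-1}$.

If $b\leq\rho$ and $a\leq q$, the bound \eqref{eq:derivatives} is at most $C_{a,b}2^{-q^2}$. Now $q\geq|x|$. So under the hypothesis of (4), each derivative $\partial_t^a\partial_y^{b'}g$ with $b'\leq b$ tends to $0$ uniformly as $t\to1$. By the mean value theorem these derivatives exist at $t=1$ and vanish there. This proves (4). In particular, since $\rho\geq1$, the function $g$ is always of class $\C^1$, and its first derivatives are bounded by an absolute constant.

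\emph{The solution.} On the same slot, let $R_0,\dots,R_D$ be the contents of the registers before the instruction, and put
\[
h(t)=\sum_{j=0}^DR_j2^{-m_j}+\gamma\,[R_{i-1}\geq\theta]\,2^{-m_i}\sigma\bigl(2^q(t-t_0)\bigr).
\]
These pieces fit together continuously and vanish at the ends of $E_x$. Also $0\leq h\leq2^{N+1-m_0}\leq2^{-|x|}$ on $E_x$, so $h$ extends continuously by $h(1)=0$.

To verify $h'=g(t,h)$ on the slot, we must show that $\chi(h(t))=[R_{i-1}\geq\theta]$. This is clear for $i=0$. For $i\geq1$, the value $h(t)$ lies between the numbers that encode the registers before and after the instruction. In both, the registers of index less than $i-1$ are $0$, the register $R_{i-1}$ is the same, and the others lie in $[0,2^N]$. Consecutive positions differ by at least $3q^2$, so
\[
R_{i-1}\leq2^{m_{i-1}}h(t)\leq R_{i-1}+\tfrac12.
\]
The argument of $\sigma$ in $\chi(h(t))$ is therefore at least $1$ if $R_{i-1}\geq\theta$, and at most $0$ otherwise. The equation thus holds on $[0,1)$, and at $t=1$ by continuity. Hence $h=\IVP(g)$.

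At the midpoint of $E_x$ we have $h=2^{-m_D}\sum_j2^jv(j)$. An approximation with error less than $2^{-m_D-1}$ determines every bit $v(j)$, which proves (1).

\emph{The name.} The bound on the first derivatives gives a modulus of continuity $n+O(1)$. A dyadic $t<1$ lies in an interval $E_x$ with $|x|$ at most the length of the encoding of $t$. In polynomial time we can find this $x$, the slot and its instruction, and then evaluate \eqref{eq:g} to the requested precision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, hardness]
Take a scheme for a problem in the relevant class. We choose $\rho$ so that the function $g$ of Lemma~\ref{lem:embed} has a $(k,\lambda)$-bound $L$ independent of $\varphi$. Then $\mathsf s(\varphi)$ is the name of $g$ together with $L$, and part (1) of the lemma supplies $\mathsf t$ and $\mathsf r$.

For $k\geq2$ we have $D=c\lg N$. Take $\rho=k+1$, so that $\rho^D$ is polynomial in $N$. By \eqref{eq:derivatives}, we have $|\partial_y^bg|\leq C_{0,b}$ for $b\leq k+1$. So any positive integer $L\geq\max_{b\leq k+1}C_{0,b}$ is a $(k,\lambda)$-bound.

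For $k=1$ we have $D=c\lambda(N)\lg N$. Take $\rho=1+1/\lambda(N)$, so that $\rho^D\leq\e^{c\lg N}$ is polynomial in $N$. Let $C=\max_{b\leq2}C_{0,b}$. Then $|g|\leq C$ and $|\partial_yg|\leq C$. For $t\in E_x$ and $|y-y'|\leq2^{-s}$, the cases $b=1$ and $b=2$ of \eqref{eq:derivatives} give
\[
|\partial_yg(t,y)-\partial_yg(t,y')|\leq2C\,2^{-2q^2-m/\lambda(N)}\min\{1,2^{m-s}\}\leq2C\,2^{-2q^2-s/\lambda(N)}.
\]
If $s\geq N$, then $s/\lambda(N)\geq s/\lambda(s)$. If $s<N$, then $2q^2\geq s/\lambda(s)$. In both cases the right-hand side is at most $2C\,2^{-s/\lambda(s)}$. So any positive integer $L\geq2C$ is a $(1,\lambda)$-bound.

The assertions about $\C^{(\infty,k+1)}$ and $\C^{(\infty,1)}$ follow from part (4) of the lemma.
\end{proof}

\subsection{Infinitely differentiable equations}\label{sec:smooth}
We now let the order $k$ in Lemma~\ref{lem:algorithm}, and the ratio $\rho$ in Lemma~\ref{lem:embed}, grow with the input.

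\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that a language $A$ reduces to $\IVP(g)$, where $g$ is polynomial-time computable and effectively smooth. From $k$ we can compute a $(k,1)$-bound $L_k$ for $g$. Fix a machine that prints $L_2,L_3,\dots$ in unary. Let $K(n)$ be the largest $k$ such that $L_k$ has been printed after $n$ steps, or $2$ if there is none. Then $K$ is an unbounded gauge, $K(n)\leq n+2$, and $L_{K(n)}\leq n+L_2$.

On an input of length $n$, answer all questions of the reduction by Lemma~\ref{lem:algorithm}, with the gauge $1$, the order $k=K(n)$ and a common polynomial precision. Then $n_0$ is polynomial in $n$. Running the reduction at the top level, we decide $A$ by a summing recursion of height
\[
H=O\bigl(\lceil\lg n/\lg K(n)\rceil\bigr).
\]
Let $P_0$ be as in Lemma~\ref{lem:normal}. It is an ordinary polynomial, since there is no oracle left. Put $Q(n)=n+2+P_0(n)$, and define
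\[
\lambda(N)=\lg K\bigl(\max\{n:Q(n)\leq N\}\bigr),
\]
with $\lambda(N)=1$ if the set is empty. This is an unbounded gauge, and for $N=Q(n)$ we have $3H+1=O(\lceil\lg N/\lambda(N)\rceil)$. By Lemma~\ref{lem:normal}, $A\in\CH[\lceil\lg/\lambda\rceil]$.

Conversely, let $A$ be decided by a scheme with $D=c\lceil\lg N/\lambda(N)\rceil$, where $\lambda$ is an unbounded gauge. Take
\[
\rho=2^{\min\{\lambda(N),\,\lg N\}}.
\]
Then $\rho^D\leq2^{2c\lg N}$, so Lemma~\ref{lem:embed} yields a polynomial-time computable $g$ such that $A$ reduces to $\IVP(g)$. Since $\rho\to\infty$ as $|x|\to\infty$, the function $g$ is of class $\C^\infty$.

Given $k$, we can find by search a length beyond which $\rho\geq k$ and $q\geq k$. For the strings $x$ beyond that length, \eqref{eq:derivatives} bounds $|\partial_t^a\partial_y^bg|$ by $C_{a,b}$ whenever $a+b\leq k$. For the finitely many other strings it gives a computable bound. So $g$ is effectively smooth.

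For the last assertion, take $\lambda=\lceil\sqrt{\lg}\,\rceil$. Let $A$ consist of the strings $x$ that encode, with padding allowed, a true Boolean formula with at most $\sqrt{\lg|x|}$ blocks of counting quantifiers. Then $A\in\CH[\lceil\lg/\lambda\rceil]$. For each fixed $j$, the true formulas with $j$ blocks are complete for the $j$th level of $\CH$ \cite[Theorem~7]{Wag}, and they reduce to $A$ by padding. So $A$ is $\CH$-hard, and so is the solution to which it reduces.
\end{proof}

Computable derivative bounds were needed only to let the order grow. If $g$ is polynomial-time computable and merely of class $\C^\infty$, Lemmas \ref{lem:algorithm} and \ref{lem:normal} still apply for each fixed $k\geq2$. They express $n$ digits of the solution with $6\log_kn+O(1)$ nested counting quantifiers, where the constant depends on $g$ and $k$.

\section{Summary and future work}

\begin{itemize}
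\item The operator that solves $\C^k$ equations, for $2\leq k<\infty$, is complete for the counting hierarchy with logarithmically many levels. The same is true when the first derivative is H\"older continuous. Weaker moduli of continuity give the classes $\FCH[\lambda\cdot\lg]$, up to the class $\FPSPACE$ of the Lipschitz case.
\item Both bounds reflect the same quantity. A constant number of counting levels turns $s$ correct digits of the trajectory into about $ks+s/\lambda(s)$ digits. In the other direction, an equation of this regularity can read a counter at position $s$ and write to one at about that later position.
\item Effectively smooth equations capture the languages with effectively $o(\log n)$ levels, and these include $\CH$-hard ones. For $\C^\infty$ equations without computable derivative bounds, we have the same lower bound and an upper bound of $\varepsilon\log n+O(1)$ levels for every $\varepsilon>0$, but no exact characterization. It would also be of interest to treat quantitative subclasses of $\C^\infty$, such as those of Gevrey type in $y$.
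\item Whether a second derivative makes differential equations strictly easier is now a question about discrete classes alone, namely whether $\CH[\lg]\neq\PSPACE$.
\end{itemize}

\end{document}
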